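\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathsf d}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathsf h}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cd}{{\sf CD}}
\newcommand{\bm}{{\sf BM}}
\newcommand{\sbm}{{\sf SBM}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
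\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Brunn--Minkowski on symmetric powers and the $\cd$ condition]{The Brunn--Minkowski inequality on symmetric powers and its equivalence with the $\cd$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an essentially non-branching metric measure space $\X$ satisfies the curvature dimension condition $\cd(K,N)$ if and only if every symmetric power $\X^k/S_k$ supports the ordinary Brunn--Minkowski inequality $\bm(K,kN)$. This characterizes the Lott--Sturm--Villani condition by an inequality between measures of sets, with no reference to optimal transport or entropy. For $\cd(K,\infty)$ and for the entropic condition $\cd^e(K,N)$, the analogous equivalence holds on arbitrary metric measure spaces. These conditions are therefore the weakest ones that imply the Brunn--Minkowski inequality and are preserved by products and finite quotients. We also show that, for $K<0$, no finite number of symmetric powers suffices to detect $\cd(K,\infty)$.
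\end{abstract}

\maketitle

\section{Introduction}

The curvature dimension condition $\cd(K,N)$ of Lott--Villani \cite{LV} and Sturm \cite{St1,St2} gives a meaning to the bounds ``Ricci curvature at least $K$'' and ``dimension at most $N$'' for a metric measure space $(\X,\di,\m)$. It is stated in terms of probability measures on $\X$, as the convexity of an entropy along optimal transport. Its most direct geometric consequence is the \emph{Brunn--Minkowski inequality} $\bm(K,N)$, which for $K=0$ reads
\[
 \m\big(M_t(A,B)\big)^{\frac1N}\ge(1-t)\,\m(A)^{\frac1N}+t\,\m(B)^{\frac1N}.
\]
Here $M_t(A,B)$ is the set of $t$-midpoints of the geodesics from $A$ to $B$.

Magnabosco, Portinale and Rossi asked whether the $\cd$ condition can be recovered from this inequality. Their first motivation was to describe synthetic Ricci bounds without optimal transport. They proved that $\bm(K,N)$ implies $\cd(K,N)$ on weighted Riemannian manifolds \cite{MPR1}. For essentially non-branching spaces, they proved in \cite{MPR2} that $\cd(K,N)$ is equivalent to a \emph{strong} inequality $\sbm(K,N)$, in which $M_t(A,B)$ is replaced by the support of a Wasserstein interpolant. Optimal transport thus remains in the statement. The difficulty is that $M_t(A,B)$ contains the midpoints of all pairs in $A\times B$, while the $\cd$ condition concerns only optimally coupled pairs.

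In this paper we keep the inequality unchanged and test it on configurations of points. The \emph{$k$-th symmetric power} $\Sym^k\X=\X^k/S_k$ is the space of unordered $k$-tuples of points of $\X$. It carries the quotient distance
\[
 \di_k(x,y)^2=\min_{\sigma\in S_k}\sum_{i=1}^k\di(x_i,y_{\sigma(i)})^2
\]
and the image $\m_k$ of the product measure $\m^{\otimes k}$. In the setting of \cite{MPR2}, our result is the following.

\begin{thm}\label{thm:enb}
Let $K\in\R$, $N\in(1,\infty)$, and let $(\X,\di,\m)$ be an essentially non-branching metric measure space. Then $\X$ satisfies $\cd(K,N)$ if and only if $\Sym^k\X$ supports $\bm(K,kN)$ for every $k\ge1$.
\end{thm}

Non-branching is only used to pass between different versions of the $\cd$ condition. Let $\cd^e(K,N)$ be the entropic condition of Erbar--Kuwada--Sturm \cite{EKS}, and let $\bm^*(K,N)$ be the Brunn--Minkowski inequality with the corresponding reduced coefficients. For $N=\infty$ these are the usual $\cd(K,\infty)$ and $\bm(K,\infty)$. Precise definitions are in Section \ref{sec:cd}. Our main theorem needs neither non-branching nor local compactness.

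\begin{thm}\label{thm:main}
Let $K\in\R$, $N\in(1,\infty]$, and let $(\X,\di,\m)$ be a metric measure space. Then $\X$ satisfies $\cd^e(K,N)$ if and only if $\Sym^k\X$ supports $\bm^*(K,kN)$ for every $k\ge1$. In particular,
\begin{center}
$\X$ satisfies $\cd(K,\infty)$ if and only if all its symmetric powers support $\bm(K,\infty)$.
\end{center}
\end{thm}

Much less is needed for the ``if'' part. It suffices to have the inequality for $t=1/2$, for balls, along a subsequence of $k$, and up to a factor $e^{o(k)}$, see Theorem \ref{thm:balls}.

Theorem \ref{thm:main} also shows that displacement convexity is forced by three elementary properties of Ricci lower bounds.

\begin{cor}\label{cor:axioms}
Fix $K\in\R$. Let $\mathcal C(N)$, $N\in(1,\infty]$, be classes of metric measure spaces such that
\begin{enumerate}
\item[(a)] every space in $\mathcal C(N)$ supports $\bm^*(K,N)$;
\item[(b)] if $\X\in\mathcal C(N)$ and $\Y\in\mathcal C(N')$, then $\X\times\Y\in\mathcal C(N+N')$;
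\item[(c)] $\mathcal C(N)$ is closed under quotients by finite groups of measure-preserving isometries.
\end{enumerate}
Then every space in $\mathcal C(N)$ satisfies $\cd^e(K,N)$. The classes of $\cd^e(K,N)$ spaces satisfy {\rm(a)--(c)}, so they are the largest classes that do.
\end{cor}

Finally, arbitrarily large powers cannot be avoided in Theorem \ref{thm:main}.

\begin{thm}\label{thm:finite}
Let $K<0$, $K'\in\R$ and $k_0\ge1$. There is a compact geodesic metric measure space $\X$ which does not satisfy $\cd(K',\infty)$, and such that $\Sym^k\X$ supports $\bm(K,\infty)$ for all $k\le k_0$.
\end{thm}

The passage from sets to entropies in high powers is modelled on the large deviation argument of Gozlan \cite{Go}, who showed that dimension-free Gaussian concentration is equivalent to Talagrand's inequality. What the quotient by $S_k$ adds is that its geodesics match points optimally. Its midpoint sets therefore contain none of the non-optimal interpolations that obstruct the argument on $\X$.

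The opposite implication requires curvature bounds to pass to quotients and products. Quotients were treated in \cite{LV,GKMS}, and configuration spaces over Riemannian and ${\sf RCD}$ bases in \cite{EH,DSS}. The product theorems of \cite{St1,BS,DS,EKS} rely on some form of non-branching, so we prove the version we need. The proof moves the two factors alternately and averages over the order of the moves.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects facts on transport, entropy and quotients. Section \ref{sec:cd} contains the definitions and reduces the $\cd$ condition to midpoints. In Section \ref{sec:proof} we prove Theorems \ref{thm:enb} and \ref{thm:main} and Corollary \ref{cor:axioms}. In Section \ref{sec:finite} we prove Theorem \ref{thm:finite}. Section \ref{sec:final} explains what these results do not settle.

\section{Preliminaries}\label{sec:prelim}

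A \emph{metric measure space} is a complete separable metric space $(\X,\di)$ with a Borel measure $\m$ that is finite on bounded sets. We always assume $\spt\m=\X$. Products carry the $\ell^2$ product distance and the product measure. We write $\bar\m$ for the outer measure, and $\m_A=\m|_A/\m(A)$. Let $\Geo(\X)$ be the space of constant speed minimizing geodesics on $[0,1]$, and set
\[
 M_t(A,B)=\{\gamma_t:\gamma\in\Geo(\X),\ \gamma_0\in A,\ \gamma_1\in B\}.
\]

We denote the quadratic Wasserstein space by $(\Prob_2(\X),W_2)$. The function $W_2^2$ is jointly convex under mixtures. A measure $\nu$ is a \emph{$t$-intermediate point} of $\mu_0,\mu_1$ if
\[
 W_2(\mu_0,\nu)\le tW_2(\mu_0,\mu_1),\qquad W_2(\nu,\mu_1)\le(1-t)W_2(\mu_0,\mu_1).
\]
Gluing optimal plans then gives random points $x_0,z,x_1$ with laws $\mu_0,\nu,\mu_1$, such that $(x_0,x_1)$ is optimally coupled and almost surely
\begin{equation}\label{eq:glue}
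 \di(x_0,z)=t\,\di(x_0,x_1),\qquad \di(z,x_1)=(1-t)\,\di(x_0,x_1).
\end{equation}
In particular, $\nu$ is supported within distance $\frac12\diam S$ of $S=\spt\mu_0\cup\spt\mu_1$.

An \emph{optimal geodesic plan} is a probability measure on $\Geo(\X)$ whose endpoints are optimally coupled. Every $W_2$-geodesic consists of the time marginals of such a plan \cite{Lis}. A set of geodesics is \emph{non-branching} if no two of its elements agree on a nontrivial initial interval. The space is \emph{essentially non-branching} if every optimal geodesic plan between absolutely continuous measures is concentrated on a non-branching set.

We use the entropy with the sign of a log-volume:
\[
 \h(\mu)=-\int\rho\log\rho\de\m\quad\text{if }\mu=\rho\m,\qquad \h(\mu)=-\infty\quad\text{if }\mu\not\ll\m.
\]
Let $\Prob_b(\X)$ be the set of probability measures with bounded support and finite entropy. For random points $\xi,\zeta,\dots$, we write $\h(\xi,\zeta,\dots)$ for the entropy of their joint law with respect to the product of the reference measures. The following facts are standard.
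\begin{enumerate}
\item[(H1)] The entropy is concave under mixtures. If $\mu$ is concentrated on a bounded set $E$, then $\h(\mu)\le\log\bar\m(E)$. Moreover $\h(\m_A)=\log\m(A)$.
\item[(H2)] A sequence of measures supported in a fixed bounded set, with entropy bounded below, has a $W_2$-convergent subsequence. Along it, $\h$ is upper semicontinuous.
\item[(H3)] If $\mu\in\Prob_b(\X\times\Y)$ has $\Y$-marginal $\beta$ and conditional measures $\mu_y$, then $\h(\mu)=\h(\beta)+\int\h(\mu_y)\de\beta(y)$, and both terms are finite.
\item[(H4)] For laws in $\Prob_b$, we have $\h(\xi,\xi')\le\h(\xi)+\h(\xi')$ and
\[
 \h(\xi,\xi',\zeta)+\h(\zeta)\le\h(\xi,\zeta)+\h(\xi',\zeta).
\]
The latter is an equality if $\xi$ and $\xi'$ are conditionally independent given $\zeta$.
\end{enumerate}

Let a finite group $G$ act on $\X$ by measure-preserving isometries. Let $\mathsf q\colon\X\to\X/G$ be the projection. We give $\X/G$ the distance between orbits and the measure $\mathsf q_\#\m$. Every measure $\mu$ on $\X/G$ has a unique $G$-invariant lift $\tilde\mu$. The next lemma is essentially contained in \cite[Section 5]{LV}.

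\begin{lem}\label{lem:quot}
Let $\mu_0,\mu_1\in\Prob_b(\X/G)$. Then $\h(\tilde\mu_i)=\h(\mu_i)$ and $W_2(\tilde\mu_0,\tilde\mu_1)=W_2(\mu_0,\mu_1)$. Every optimal plan between the lifts is concentrated on pairs with $\di(x,y)=\di(\mathsf q x,\mathsf q y)$. If $\nu$ is a $t$-intermediate point of the lifts, then $\mathsf q_\#\nu$ is a $t$-intermediate point of $\mu_0,\mu_1$, and $\h(\mathsf q_\#\nu)\ge\h(\nu)$.
\end{lem}

\begin{proof}
The density of a lift is the original density composed with $\mathsf q$. The lift of $\mathsf q_\#\nu$ is the $G$-average of $\nu$. Together with (H1), this proves the claims on the entropy.

Lift an optimal plan between $\mu_0$ and $\mu_1$ by choosing, over each pair of orbits, a uniformly random pair of points realizing their distance. The result is $G$-invariant, so it couples $\tilde\mu_0$ and $\tilde\mu_1$, and it has the same cost. The remaining claims follow because $\mathsf q$ is $1$-Lipschitz.
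\end{proof}

\section{The \texorpdfstring{$\cd$}{CD} condition and the Brunn--Minkowski inequality}\label{sec:cd}

Let $0<N<\infty$. If $K\theta^2<N\pi^2$, let $t\mapsto\sigma^{(t)}_{K,N}(\theta)$ be the solution of
\[
 u''=-\tfrac{K\theta^2}{N}\,u,\qquad u(0)=0,\quad u(1)=1.
\]
Otherwise set $\sigma^{(t)}_{K,N}(\theta)=+\infty$. For $N>1$, set $\tau^{(t)}_{K,N}=t^{1/N}(\sigma^{(t)}_{K,N-1})^{1-1/N}$. One has $\tau^{(t)}_{K,N}\ge\sigma^{(t)}_{K,N}$, see \cite[Lemma 1.2]{St2}.

To treat finite and infinite dimension together, define for $t\in(0,1)$ and $a,b\in\R$
\begin{align*}
 \Lambda^t_{K,N}(a,b,\theta)&=N\log\Big(\sigma^{(1-t)}_{K,N}(\theta)\,e^{a/N}+\sigma^{(t)}_{K,N}(\theta)\,e^{b/N}\Big),\\
 \Lambda^t_{K,\infty}(a,b,\theta)&=(1-t)a+tb+\tfrac K2\,t(1-t)\theta^2.
\end{align*}
These are continuous nondecreasing functions of $a$, $b$ and $K\theta^2$, with values in $(-\infty,+\infty]$. When it is finite, $t\mapsto\Lambda^t_{K,N}(a,b,\theta)$ is the solution of
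\begin{equation}\label{eq:ode}
 f''=-\tfrac1N(f')^2-K\theta^2,\qquad f(0)=a,\quad f(1)=b.
\end{equation}
Hence $\Lambda^t_{K,N}\ge\Lambda^t_{K,\infty}$. We will also use the homogeneity
\begin{equation}\label{eq:hom}
 \Lambda^t_{K,kN}(ka,kb,\sqrt k\,\theta)=k\,\Lambda^t_{K,N}(a,b,\theta).
\end{equation}

\begin{defn}[$\cd$ conditions \cite{St1,St2,LV,EKS}]
Let $K\in\R$ and $N\in(1,\infty]$. The space $\X$ satisfies $\cd^e(K,N)$ if any $\mu_0,\mu_1\in\Prob_2(\X)$ of finite entropy are joined by a $W_2$-geodesic of measures of finite entropy such that, for all $t\in(0,1)$,
\begin{equation}\label{eq:cde}
 \h(\mu_t)\ge\Lambda^t_{K,N}\big(\h(\mu_0),\h(\mu_1),W_2(\mu_0,\mu_1)\big).
\end{equation}
For $N=\infty$ this is the condition $\cd(K,\infty)$.

For $N<\infty$, the space satisfies $\cd(K,N)$ if any $\rho_0\m,\rho_1\m\in\Prob_2(\X)$ are joined by an optimal geodesic plan $\eta$ with marginals $\rho_t\m$ such that, for all $N'\ge N$ and $t\in(0,1)$,
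\[
 \int\rho_t^{1-\frac1{N'}}\de\m\ge\int\Big[\tau^{(1-t)}_{K,N'}(|\dot\gamma|)\,\rho_0(\gamma_0)^{-\frac1{N'}}+\tau^{(t)}_{K,N'}(|\dot\gamma|)\,\rho_1(\gamma_1)^{-\frac1{N'}}\Big]\de\eta(\gamma).
\]
\end{defn}

\begin{defn}[Brunn--Minkowski inequalities]
Let $\Theta=\Theta(A,B)$ be the infimum of $\di$ on $A\times B$ if $K\ge0$, and the supremum if $K<0$. The space $\X$ supports $\bm^*(K,N)$ if
\begin{equation}\label{eq:bmstar}
 \log\bar\m\big(M_t(A,B)\big)\ge\Lambda^t_{K,N}\big(\log\m(A),\log\m(B),\Theta\big)
\end{equation}
for all $t\in(0,1)$ and all bounded Borel sets $A,B$ of positive measure. For $N=\infty$ this is $\bm(K,\infty)$.

For $N<\infty$, the space supports $\bm(K,N)$ if, for the same $t,A,B$ and all $N'\ge N$,
\[
 \bar\m\big(M_t(A,B)\big)^{\frac1{N'}}\ge\tau^{(1-t)}_{K,N'}(\Theta)\,\m(A)^{\frac1{N'}}+\tau^{(t)}_{K,N'}(\Theta)\,\m(B)^{\frac1{N'}}.
\]
\end{defn}

The last inequality then extends to all nonempty Borel sets, by the approximation in the proof of \cite[Proposition 3.8]{MPR2}. Since $\tau\ge\sigma$, it implies $\bm^*(K,N)$.

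The following known results are used only for Theorem \ref{thm:enb}.

\begin{thm}\label{thm:known}
Let $\X$ be essentially non-branching and $N\in(1,\infty)$.
\begin{enumerate}
\item[(i)] $\X$ satisfies $\cd(K,N)$ if and only if it satisfies $\cd^e(K,N)$.
\item[(ii)] In that case, every optimal geodesic plan with absolutely continuous initial marginal is induced by a map $\X\to\Geo(\X)$.
\end{enumerate}
\end{thm}

Part (i) combines \cite[Theorem 3.12]{EKS} with the globalization theorem of Cavalletti--Milman \cite{CMi}, extended to infinite measures in \cite[Corollary 1.2]{Li}. Part (ii) follows from \cite[Theorem 1.1]{CMo1}.

It is convenient to work with one time at once. For Section \ref{sec:finite}, we also keep track of the size of the supports.

\begin{defn}
Let $r\in(0,\infty]$. The space $\X$ has property $\mathsf P_r(K,N)$ if, for all $t\in(0,1)$ and all $\mu_0,\mu_1\in\Prob_b(\X)$ with $\diam(\spt\mu_0\cup\spt\mu_1)<r$, some $t$-intermediate point $\mu_t$ satisfies \eqref{eq:cde}.
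\end{defn}

\begin{lem}\label{lem:mid}
\leavevmode
\begin{enumerate}
\item[(i)] If the requirement of $\mathsf P_r(K,N)$ holds for $t=1/2$, then $\mathsf P_{r/2}(K,N)$ holds.
\item[(ii)] Property $\mathsf P_\infty(K,N)$ is equivalent to $\cd^e(K,N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (H1), the right-hand side of \eqref{eq:cde} is finite. Starting from supports of joint diameter $D<r/2$, choose midpoints successively. Each measure obtained is an intermediate point of $\mu_0,\mu_1$. All supports therefore lie in a set of diameter at most $2D$, and the construction can continue. Equation \eqref{eq:ode} restricts to subintervals and $\Lambda$ is monotone in $a,b$, so \eqref{eq:cde} holds at dyadic times by induction. By (H2) it holds at all times, along a single geodesic.

(ii) Assume $\mathsf P_\infty(K,N)$, the other implication being clear. Let $B_R$ be the ball of radius $R\ge2$ around a fixed point $o$. Apply the hypothesis to $\m_{B_1}$ and $\m_{B_R}$ with $t=1/R$. This gives
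\[
 \log\m(B_3)\ge(1-t)\log\m(B_1)+t\log\m(B_R)-\tfrac{|K|}2\,t(R+1)^2.
\]
Thus $\log\m(B_R)\le CR^2$, and $e^{-c\di(o,\cdot)^2}\m$ is finite for some $c$. Writing $\h$ in terms of this finite measure shows that (H2) also holds for sequences with uniformly integrable second moments.

Given $\mu_0,\mu_1\in\Prob_2(\X)$ of finite entropy, their normalized restrictions to $B_R$ converge to them in $W_2$ and in entropy. By \eqref{eq:glue}, the corresponding midpoints have uniformly integrable second moments. A limit point is a midpoint of $\mu_0,\mu_1$ satisfying \eqref{eq:cde}. We conclude by the dyadic construction of (i).
\end{proof}

\begin{prop}\label{prop:easy}
Let $\X$ be a $\cd^e(K,N)$ space. Then $\X$ supports $\bm^*(K,N)$, and $\X/G$ satisfies $\cd^e(K,N)$ for every finite group $G$ of measure-preserving isometries.
\end{prop}

\begin{proof}
Apply \eqref{eq:cde} to $\m_A$ and $\m_B$. The measure $\mu_t$ is concentrated on $M_t(A,B)$, and $KW_2^2(\m_A,\m_B)\ge K\Theta^2$. Now (H1) gives \eqref{eq:bmstar}. The second claim follows from Lemmas \ref{lem:quot} and \ref{lem:mid}.
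\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{From symmetric powers to the \texorpdfstring{$\cd$}{CD} condition}

We prove the ``if'' part of Theorem \ref{thm:main} under a weaker hypothesis. Midpoint sets are taken in $\Sym^k\X$.

\begin{thm}\label{thm:balls}
Suppose that for every open ball $U\subset\X$ and every $\delta>0$ there are arbitrarily large $k$ such that
\begin{equation}\label{eq:weak}
 \log\bar\m_k\big(M_{1/2}(A,B)\big)\ge\Lambda^{1/2}_{K,kN}\big(\log\m_k(A),\log\m_k(B),\Theta(A,B)\big)-\delta k
\end{equation}
for all open balls $A,B$ of the metric space $\Sym^kU$. Then $\X$ satisfies $\cd^e(K,N)$.
\end{thm}

\begin{proof}
For $x\in\X^k$, let $L(x)=\frac1k\sum_i\delta_{x_i}$ be its empirical measure. By Birkhoff's theorem on doubly stochastic matrices,
\begin{equation}\label{eq:birk}
 \di_k(x,y)=\sqrt k\;W_2\big(L(x),L(y)\big).
\end{equation}
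Let $\mu_i=\rho_i\m\in\Prob_b(\X)$ for $i=0,1$. Put $h_i=\h(\mu_i)$ and $W=W_2(\mu_0,\mu_1)$. Choose an open ball $U$ containing both supports, and let $U'$ be the concentric ball of twice the radius. Fix $\delta>0$.

\emph{Step 1: two large balls.} Consider the sets
\[
 F_i=\Big\{x\in U^k:\ W_2(L(x),\mu_i)<\delta,\quad\prod_{j=1}^k\rho_i(x_j)\le e^{-k(h_i-\delta/2)}\Big\}.
\]
Empirical measures of independent samples from $\mu_i$ converge to $\mu_i$ almost surely, and $\log\rho_i\in L^1(\mu_i)$. By the law of large numbers, $\mu_i^{\otimes k}(F_i)\to1$. Hence, for large $k$,
\[
 \m^{\otimes k}(F_i)\ge\tfrac12e^{k(h_i-\delta/2)}\ge e^{k(h_i-\delta)}.
\]
Fix such a $k$ for which \eqref{eq:weak} holds. Let $A_i$ be the ball of $\Sym^kU$ of radius $2\delta\sqrt k$ around the image of a point of $F_i$. By \eqref{eq:birk} it contains the image of $F_i$, so
\begin{equation}\label{eq:lower}
 \log\m_k(A_i)\ge k(h_i-\delta).
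\end{equation}
Moreover $W_2(L(x),\mu_i)<3\delta$ for $x\in A_i$. Therefore $|\di_k/\sqrt k-W|<6\delta$ on $A_0\times A_1$. Put $\theta_\delta=(W-6\delta)^+$ if $K\ge0$, and $\theta_\delta=W+6\delta$ if $K<0$. Then
\begin{equation}\label{eq:theta}
 K\,\Theta(A_0,A_1)^2\ge kK\theta_\delta^2.
\end{equation}

\emph{Step 2: their midpoints.} Let $z$ be a midpoint of $x\in A_0$ and $y\in A_1$. Order the tuples $x$ and $y$ so that the identity permutation realizes both $\di_k(x,z)$ and $\di_k(z,y)$. The distance from $x$ to $y$ in $\X^k$ is at least $\di_k(x,y)=\di_k(x,z)+\di_k(z,y)$. So $z$ is also a midpoint in $\X^k$. Each $z_j$ is then a midpoint of $x_j$ and $y_j$, and lies in $U'$. By \eqref{eq:birk}, the preimage of $M_{1/2}(A_0,A_1)$ is thus contained in the symmetric Borel set
\[
 E=\big\{z\in(U')^k:\ W_2(L(z),\mu_i)\le W/2+6\delta\ \text{ for }i=0,1\big\}.
\]
Combining \eqref{eq:weak}, \eqref{eq:lower}, \eqref{eq:theta} and \eqref{eq:hom}, we get
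\begin{equation}\label{eq:E}
 \tfrac1k\log\m^{\otimes k}(E)\ge\Lambda^{1/2}_{K,N}(h_0-\delta,h_1-\delta,\theta_\delta)-\delta.
\end{equation}

\emph{Step 3: back to one point.} We argue as in Csisz\'ar's bound for convex sets of measures \cite{Cs}. Let $z$ be uniformly distributed on $E$. Its coordinates have a common law $\nu_\delta$, and $\nu_\delta=\EE\,L(z)$. The convexity of $W_2^2$ and the subadditivity (H4) give
\[
 W_2(\nu_\delta,\mu_i)\le W/2+6\delta,\qquad \h(\nu_\delta)\ge\tfrac1k\log\m^{\otimes k}(E).
\]
All the $\nu_\delta$ are concentrated on $U'$. Let $\delta\to0$. By \eqref{eq:E} and (H2), a subsequence converges to a midpoint $\nu$ of $\mu_0,\mu_1$ with $\h(\nu)\ge\Lambda^{1/2}_{K,N}(h_0,h_1,W)$. Lemma \ref{lem:mid} concludes the proof.
\end{proof}

\subsection{Products}

For the converse we need the following statement.

\begin{prop}\label{prop:prod}
If $\X$ has property $\mathsf P_r(K,N_\X)$ and $\Y$ has property $\mathsf P_r(K,N_\Y)$, then $\X\times\Y$ has property $\mathsf P_{r/2}(K,N_\X+N_\Y)$.
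\end{prop}

We will approximate a geodesic in $\Prob_2(\X\times\Y)$ by staircases, which move one factor at a time. Along two consecutive moves in the same factor, the entropy is controlled by the curvature of that factor. At the corners we use the next lemma, which needs no curvature assumption.

\begin{lem}\label{lem:corner}
Let $\mu^-,\mu^+\in\Prob_b(\X\times\Y)$ and $a,b>0$. There is a coupling $((x,y),(x',y'))$ of $\mu^-$ and $\mu^+$ which is optimal for the cost $c=\di(x,x')^2/a+\di(y,y')^2/b$ and satisfies
\begin{equation}\label{eq:corner}
 \h(x',y)+\h(x,y')\ge\h(\mu^-)+\h(\mu^+).
\end{equation}
In particular, both terms on the left are finite.
\end{lem}

\begin{proof}
We use the entropic regularization of optimal transport, cf.\ \cite{Le}. For $\eps>0$, let $\pi_\eps$ maximize $\eps\,\h(\pi)-\int c\de\pi$ among the couplings of $\mu^-$ and $\mu^+$. The product coupling has finite entropy, so by (H2) a maximizer exists and has finite entropy. All entropies below are computed under $\pi_\eps$.

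Consider the coupling which has the same laws of $(x,y,x')$ and $(y,x',y')$ as $\pi_\eps$, and under which $x$ and $y'$ are conditionally independent given $(x',y)$. It has the same marginals and the same cost as $\pi_\eps$. Its entropy is therefore not larger, which by (H4) means
\[
 \h(x,y,x')+\h(y,x',y')-\h(x',y)\le\h(\pi_\eps).
\]
Exchanging the roles of the factors gives
\[
 \h(x,y,y')+\h(x,x',y')-\h(x,y')\le\h(\pi_\eps).
\]
On the other hand, (H4) yields
\begin{align*}
 \h(\pi_\eps)+\h(x,y)&\le\h(x,y,x')+\h(x,y,y'),\\
 \h(\pi_\eps)+\h(x',y')&\le\h(y,x',y')+\h(x,x',y').
\end{align*}
The sum of these four inequalities is \eqref{eq:corner} for $\pi_\eps$.

By (H2), inequality \eqref{eq:corner} passes to any weak limit point of $\pi_\eps$ as $\eps\to0$. It remains to check that such a limit is optimal. Since $\h(\pi_\eps)$ is bounded above, it suffices to find couplings of finite entropy with almost optimal cost. Let $\pi$ be optimal. Take a finite Borel partition $(C_i)$ of $\X\times\Y$ whose cells have small diameter, except for one cell of small $(\mu^-+\mu^+)$-measure. Then
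\[
 \sum_{i,j}\pi(C_i\times C_j)\,\frac{\mu^-|_{C_i}}{\mu^-(C_i)}\otimes\frac{\mu^+|_{C_j}}{\mu^+(C_j)},
\]
with null cells omitted, is such a coupling.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prod}]
Since $\Lambda_{K,N}\ge\Lambda_{K,\infty}$, we may assume that $N_\X$ and $N_\Y$ are both finite or both infinite. Put $N=N_\X+N_\Y$. Let $\mu_0,\mu_1\in\Prob_b(\X\times\Y)$ have supports of joint diameter $D<r/2$. Write $h_i=\h(\mu_i)$ and $W=W_2(\mu_0,\mu_1)$, and fix $t\in(0,1)$.

Let $T$ be a smooth increasing diffeomorphism of $[0,1]$, and let $\lambda=T^{-1}(t)$. If $N=\infty$, we take $T=\mathrm{id}$ and omit all terms containing $T''$. Let $\mathsf G(\lambda,s)=\min(\lambda,s)(1-\max(\lambda,s))$ be the Green function of $[0,1]$. In Steps 1--3 we construct a $t$-intermediate point $\nu$ with
\begin{equation}\label{eq:goal}
 \h(\nu)\ge(1-\lambda)h_0+\lambda h_1+\int_0^1\mathsf G(\lambda,s)\Big[KW^2T'(s)^2-\frac N4\Big(\frac{T''(s)}{T'(s)}\Big)^2\Big]\de s.
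\end{equation}
In Step 4 we choose $T$.

\emph{Step 1: staircases.} If two measures $\mu^\pm$ on $\X\times\Y$ have the same $\Y$-marginal $\beta$, set
\[
 W_\X(\mu^-,\mu^+)^2=\int W_2(\mu^-_y,\mu^+_y)^2\de\beta(y).
\]
This is the least cost of a coupling that keeps $y$ fixed. If the $\Y$-marginals differ, set $W_\X=\infty$. Define $W_\Y$ symmetrically.

Suppose that $\mu^\pm\in\Prob_b$ have the same $\Y$-marginal, and that their $\X$-marginals are supported in a common set of diameter less than $r$. Given $s\in(0,1)$, apply $\mathsf P_r(K,N_\X)$ in almost every fibre. By the Jankov--von Neumann selection theorem, we get a measure $\mu$ with $\Y$-marginal $\beta$ such that $\mu_y$ is an $s$-intermediate point of $\mu_y^\pm$ and
\begin{equation}\label{eq:fibre}
 \h(\mu_y)\ge\Lambda^s_{K,N_\X}\big(\h(\mu_y^-),\h(\mu_y^+),W_2(\mu^-_y,\mu^+_y)\big)\quad\text{for $\beta$-a.e.\ }y.
\end{equation}
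We call $\mu$ a \emph{fibrewise interpolation}. It has finite entropy by (H3).

Fix a large integer $M$ and put $t_i=T(i/M)$. Let $\Omega$ be the set of words $\omega$ of length $2M$ made of $M$ letters $\X$ and $M$ letters $\Y$. Let $p_j$ and $q_j$ be the numbers of letters $\X$ and $\Y$ among the first $j$. If $\omega_j$ is the $i$-th occurrence of its letter, give it the duration $\ell_j=t_i-t_{i-1}$. A \emph{chain} along $\omega$ is a sequence $\nu_0=\mu_0,\nu_1,\dots,\nu_{2M}=\mu_1$ in $\Prob_b(\X\times\Y)$. Its \emph{action} is
\[
 \mathcal A=\sum_{j=1}^{2M}\frac{W_{\omega_j}(\nu_{j-1},\nu_j)^2}{\ell_j}.
\]
If $\mathcal A<\infty$, glue optimal couplings for the steps. This gives random points $x_0,\dots,x_M$ and $y_0,\dots,y_M$ such that $\nu_j$ is the law of $(x_{p_j},y_{q_j})$. By the Cauchy--Schwarz inequality,
\[
 \mathcal A\ge L_\X^2+L_\Y^2\ge W^2,\qquad L_\X^2:=\EE\,\di(x_0,x_M)^2,\quad L_\Y^2:=\EE\,\di(y_0,y_M)^2.
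\]
Call the chain \emph{minimal} if $\mathcal A=W^2$. In that case $L_\X^2+L_\Y^2=W^2$, and almost surely
\begin{equation}\label{eq:speed}
 \di(x_i,x_l)=|t_i-t_l|\,\di(x_0,x_M),\qquad\di(y_i,y_l)=|t_i-t_l|\,\di(y_0,y_M).
\end{equation}
So all measures in minimal chains are supported in a fixed product of two sets of diameter at most $2D<r$. Their entropies are uniformly bounded above, and fibrewise interpolation is available.

There are two ways to modify a minimal chain at an index $0<j<2M$.
\begin{itemize}
\item If $\omega_j=\omega_{j+1}$, replace $\nu_j$ by a fibrewise interpolation of $\nu_{j-1}$ and $\nu_{j+1}$, with $s=\ell_j/(\ell_j+\ell_{j+1})$.
\item If $\omega_j\ne\omega_{j+1}$, apply Lemma \ref{lem:corner} to $\nu_{j-1}$ and $\nu_{j+1}$, with $a$ and $b$ the durations of the letters $\X$ and $\Y$. Replace $\nu_j$ by the law of $(x',y)$ or by that of $(x,y')$. One choice gives a chain along $\omega$. The other gives a chain along the word $\omega^j$ obtained by exchanging the letters $\omega_j$ and $\omega_{j+1}$.
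\end{itemize}
Neither operation increases the action, so both preserve minimality.

Every word admits a minimal chain. For the word $\X^M\Y^M$, apply Lemma \ref{lem:corner} to $\mu_0,\mu_1$ with $a=b=1$, and subdivide the two resulting steps by fibrewise interpolation. Every other word is reached by exchanges of adjacent letters. Thus
\[
 \Phi(\omega)=\sup\Big\{\sum_{j}\h(\nu_j):\ (\nu_j)\text{ is a minimal chain along }\omega\Big\}
\]
is finite. For each $\omega$, fix a minimal chain which attains $\Phi(\omega)$ up to $M^{-3}$.

\emph{Step 2: second differences.} For the chosen chain, set
\[
 D_j(\omega)=\h(\nu_{j-1})+\h(\nu_{j+1})-2\h(\nu_j).
\]
Suppose first that $\omega_j\ne\omega_{j+1}$. Let $\nu'$ and $\nu''$ be the two replacements of $\nu_j$, along $\omega$ and $\omega^j$ respectively. By the definition of $\Phi$,
\[
 \h(\nu')-\h(\nu_j)\le M^{-3},\qquad\h(\nu'')-\h(\nu_j)\le\Phi(\omega^j)-\Phi(\omega)+M^{-3}.
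\]
Adding these and using \eqref{eq:corner}, we obtain
\begin{equation}\label{eq:D1}
 D_j(\omega)\le\Phi(\omega^j)-\Phi(\omega)+2M^{-3}.
\end{equation}

Suppose next that $\omega_j=\omega_{j+1}=\X$. Put $a=\ell_j$, $b=\ell_{j+1}$ and $s=a/(a+b)$. Let $\theta_y$ be the $W_2$-distance between the conditional measures of $\nu_{j-1}$ and $\nu_{j+1}$. By \eqref{eq:speed}, $\theta_y\le(a+b)D$. The two steps have total action $(a+b)L_\X^2$, and fibrewise interpolation leaves it unchanged. Hence
\[
 \int\theta_y^2\de\beta(y)=(a+b)^2L_\X^2.
\]
With $T'$ and $T''$ evaluated at $p_j/M$, Taylor's formula gives
\[
 a+b=\frac{2T'}M+O(M^{-2}),\qquad 1-2s=\frac{T''}{2MT'}+O(M^{-2}).
\]
Here and below the errors are uniform in $j$ and $\omega$. Let $N_\X<\infty$. We have
\[
 N_\X\log\sigma^{(s)}_{K,N_\X}(\theta)=N_\X\log s+\tfrac16(1-s^2)K\theta^2+O(\theta^4).
\]
So for $\theta=O(1/M)$ and all $\alpha^\pm\in\R$, the arithmetic-geometric mean inequality gives
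\begin{align*}
 2\Lambda^s_{K,N_\X}(\alpha^-,\alpha^+,\theta)-\alpha^--\alpha^+
 &\ge N_\X\log\big(4\,\sigma^{(s)}_{K,N_\X}(\theta)\,\sigma^{(1-s)}_{K,N_\X}(\theta)\big)\\
 &=-N_\X(1-2s)^2+\tfrac14K\theta^2+O(M^{-3}).
\end{align*}
If $N_\X=\infty$, then $s=1/2$ and the left-hand side equals $K\theta^2/4$. Now integrate \eqref{eq:fibre} using (H3), and recall that replacing $\nu_j$ raises the entropy by at most $M^{-3}$. We obtain
\begin{equation}\label{eq:D2}
 D_j(\omega)\le M^{-2}g_\X(p_j/M)+O(M^{-3}),\qquad g_\X:=\frac{N_\X}4\Big(\frac{T''}{T'}\Big)^2-KL_\X^2\,(T')^2.
\end{equation}
The same holds for two letters $\Y$, with $g_\Y(q_j/M)$. The numbers $L_\X$ and $L_\Y$ depend on $\omega$. However, $-(g_\X+g_\Y)$ is always the expression in brackets in \eqref{eq:goal}.

\emph{Step 3: averaging over words.} From now on, $\EE$ denotes the uniform average over $\Omega$. Put $\omega^j=\omega$ if $\omega_j=\omega_{j+1}$. The map $\omega\mapsto\omega^j$ is a bijection of $\Omega$, so $\Phi(\omega^j)-\Phi(\omega)$ has mean zero. Let $\one_j^\X$ be the indicator of $\{\omega_j=\omega_{j+1}=\X\}$, and define $\one_j^\Y$ likewise. Then \eqref{eq:D1} and \eqref{eq:D2} give
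\begin{equation}\label{eq:D3}
 \EE D_j\le M^{-2}\,\EE\big[\one^\X_j\,g_\X(p_j/M)+\one^\Y_j\,g_\Y(q_j/M)\big]+O(M^{-3}).
\end{equation}
Let $J=\lfloor2M\lambda\rfloor$ and $\lambda_M=J/(2M)$. The discrete Green formula reads
\begin{equation}\label{eq:green}
 \h(\nu_J)=(1-\lambda_M)h_0+\lambda_Mh_1-2M\sum_{j=1}^{2M-1}\mathsf G\Big(\lambda_M,\frac j{2M}\Big)D_j.
\end{equation}

As $M\to\infty$, the letters in any four distinct positions become independent and equidistributed, uniformly in the positions. Also, $p_j$ has mean $j/2$ and variance at most $M/2$. A second moment computation therefore shows that, for every continuous $f$,
\[
 \frac1{2M}\sum_j\mathsf G\Big(\lambda_M,\frac j{2M}\Big)\one_j^\X\,f(p_j/M)\longrightarrow\frac14\int_0^1\mathsf G(\lambda,s)f(s)\de s\quad\text{in }L^1(\Omega),
\]
and similarly for $\Y$. We apply this to $f=(T''/T')^2$ and $f=(T')^2$. The limits are deterministic, the factors $L_\X^2$ and $L_\Y^2$ are bounded, and their sum is $W^2$. So \eqref{eq:D3} and \eqref{eq:green} imply that $\liminf_M\EE\,\h(\nu_J)$ is at least the right-hand side of \eqref{eq:goal}.

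Let $\bar\nu_M=\EE\,\nu_J$. By concavity, $\h(\bar\nu_M)\ge\EE\,\h(\nu_J)$. By \eqref{eq:speed} and the convexity of $W_2^2$,
\[
 W_2(\mu_0,\bar\nu_M)^2\le\EE\big[t_{p_J}^2L_\X^2+t_{q_J}^2L_\Y^2\big]\longrightarrow t^2W^2.
\]
Likewise $\limsup_MW_2(\bar\nu_M,\mu_1)\le(1-t)W$. By (H2), a limit point $\nu$ of $\bar\nu_M$ is a $t$-intermediate point satisfying \eqref{eq:goal}.

\emph{Step 4: the choice of $T$.} For $N=\infty$, inequality \eqref{eq:goal} is already \eqref{eq:cde}. Let $N<\infty$, and assume first that $KW^2<N\pi^2$. The function
\[
 u(s)=\sigma^{(1-s)}_{K,N}(W)\,e^{h_0/N}+\sigma^{(s)}_{K,N}(W)\,e^{h_1/N}
\]
is positive on $[0,1]$ and solves $u''=-KW^2u/N$. Let $T$ solve $T'=c\,u(T)^2$ with $T(0)=0$, where $c=\int_0^1u^{-2}$. Then $T(1)=1$. The function $H=N\log(u\circ T)$ satisfies
\[
 H'=\frac N2\,\frac{T''}{T'},\qquad H''=\frac{(H')^2}N-KW^2(T')^2.
\]
So the bracket in \eqref{eq:goal} is $-H''$. The right-hand side of \eqref{eq:goal} is therefore $H(\lambda)=\Lambda^t_{K,N}(h_0,h_1,W)$, as required.

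Finally, $KW^2\ge N\pi^2$ is impossible. Otherwise we could apply the above with every $K'<N\pi^2/W^2$ in place of $K$. This would give $t$-intermediate points of arbitrarily large entropy in a fixed bounded set, contradicting (H1).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:axioms}]
By Lemma \ref{lem:mid} and Propositions \ref{prop:easy} and \ref{prop:prod}, the classes of $\cd^e(K,N)$ spaces satisfy (a)--(c). If any classes $\mathcal C(N)$ satisfy (a)--(c) and $\X\in\mathcal C(N)$, then $\Sym^k\X\in\mathcal C(kN)$. Hence $\Sym^k\X$ supports $\bm^*(K,kN)$ for every $k$. By Theorem \ref{thm:balls}, this last property implies $\cd^e(K,N)$. Both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:enb}]
If every $\Sym^k\X$ supports $\bm(K,kN)$, then $\X$ satisfies $\cd^e(K,N)$ by Theorem \ref{thm:main}. It satisfies $\cd(K,N)$ by Theorem \ref{thm:known}.

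Conversely, let $\X$ be a $\cd(K,N)$ space. By Theorem \ref{thm:known} and Proposition \ref{prop:prod}, $\X^k$ satisfies $\cd^e(K,kN)$. We claim that $\X^k$ is essentially non-branching.

Let $\eta$ be an optimal geodesic plan on $\X^k$ with absolutely continuous initial marginal. A geodesic of $\X^k$ is a tuple $(\gamma^1,\dots,\gamma^k)$ of geodesics of $\X$. Fix $i$ and condition on $(\gamma^j_0)_{j\ne i}$. Among geodesics with these initial coordinates, permuting the endpoints leaves the total cost in the coordinates $j\neq i$ unchanged. The conditional law of $(\gamma_0^i,\gamma_1^i)$ is therefore concentrated on a cyclically monotone set. So the conditional law of $\gamma^i$ is almost surely an optimal geodesic plan on $\X$ with absolutely continuous initial marginal. By Theorem \ref{thm:known}(ii), it is induced by a map. Hence every $\gamma^i$ is almost surely a function of $\gamma_0$. Thus $\eta$ is concentrated on a set of geodesics with distinct starting points, which proves the claim.

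By Theorem \ref{thm:known}(i), $\X^k$ satisfies $\cd(K,kN)$. Let $A,B\subset\Sym^k\X$ be bounded Borel sets of positive measure. Apply the $\cd(K,kN)$ inequality to the uniform measures on their preimages. By Lemma \ref{lem:quot}, almost every geodesic of the plan projects to a geodesic of the same length from $A$ to $B$. So $\rho_t\m^{\otimes k}$ is concentrated on the preimage of $M_t(A,B)$. For $N'\ge kN$, Jensen's inequality and the monotonicity of $\tau$ in $K\theta^2$ give
\begin{align*}
 \bar\m_k\big(M_t(A,B)\big)^{\frac1{N'}}&\ge\int\rho_t^{1-\frac1{N'}}\de\m^{\otimes k}\\
 &\ge\tau^{(1-t)}_{K,N'}(\Theta)\,\m_k(A)^{\frac1{N'}}+\tau^{(t)}_{K,N'}(\Theta)\,\m_k(B)^{\frac1{N'}}.\qedhere
\end{align*}
\end{proof}

\section{Finitely many powers do not suffice}\label{sec:finite}

For $V\in C^2([0,1])$, let $\X_V$ be the square $[0,1]^2$ with the $\ell^\infty$ norm $\|\cdot\|$ and the measure $e^{-U}\mathscr L^2$, where
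\[
 U(x,y)=V(x)+4y^2.
\]
We write $|\cdot|$ for the Euclidean norm. A nearly horizontal geodesic can be bent vertically at no cost. A measure with small support can use this freedom to spread out, which compensates for the concavity of $V$. This mechanism, and the selection of a plan by successive minimizations, are adapted from Rajala's counterexample to the local-to-global property \cite{Ra}.

\begin{lem}\label{lem:local}
There is $r_0>0$ such that $\X_V$ has property $\mathsf P_{r_0}(0,\infty)$ whenever $V''\ge-4$. Moreover, $\X_0$ satisfies $\cd(0,\infty)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:mid}, it suffices to construct midpoints. Let $\mu_0,\mu_1\in\Prob_b(\X_V)$ have Lebesgue densities $g_0,g_1$ and supports of joint diameter less than $r\le1/10$. For points $z_i=(x_i,y_i)\in\spt\mu_i$, write $\Delta=(\Delta_x,\Delta_y)=z_1-z_0$ and $\bar z=(\bar x,\bar y)=(z_0+z_1)/2$.

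\emph{Step 1: the plan.} Among the optimal plans for the cost $\|\Delta\|^2$, let $\pi$ minimize $\int|\Delta|^2\de\pi$. Then $\pi$ is optimal for the lower semicontinuous cost which equals $|\Delta|^2$ on the contact set of a pair of Kantorovich potentials and $+\infty$ elsewhere. By \cite[Theorem 6.1.4]{AGS}, it is concentrated on a Borel set $\Gamma$ with the following property. For any two pairs $(z_0,z_1),(z_0',z_1')\in\Gamma$, exchanging the targets does not decrease the total $\|\cdot\|^2$-cost. If it leaves that cost unchanged, then
\begin{equation}\label{eq:second}
 \langle z_0-z_0',z_1-z_1'\rangle\ge0.
\end{equation}

\emph{Step 2: the midpoint map.} If the supports meet $\{y\le r\}$, put $y_*=0$. If they meet $\{y\ge1-r\}$, put $y_*=1$. Otherwise let $y_*$ be the height of any point of the supports. In all cases $|\bar y-y_*|\le2r$. Define
\[
 q(\Delta)=(\Delta_x^2-\Delta_y^2)^+,\qquad\Psi(z_0,z_1)=\big(\bar x,\ y_*+(1+q(\Delta))(\bar y-y_*)\big).
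\]
The choice of $y_*$ ensures that $\Psi$ takes values in the square. Moreover
\[
 \|\Psi-\bar z\|\le2rq\le4r^2(|\Delta_x|-|\Delta_y|)^+,
\]
so $\Psi(z_0,z_1)$ is a midpoint of $z_0$ and $z_1$. Hence $\nu=\Psi_\#\pi$ is a midpoint of $\mu_0$ and $\mu_1$.

The map $\Psi$ is injective on $\Gamma$. Indeed, suppose that two pairs, of lengths $d$ and $d'$, have the same image $(x,y)$. After exchanging the targets, the cost is at most $(d+d')^2/2\le d^2+d'^2$. So \eqref{eq:second} holds, and it says that $|\bar z-\bar z'|\ge\frac12|\Delta-\Delta'|$. On the other hand,
\[
 \bar z=\Big(x,\ y_*+\frac{y-y_*}{1+q(\Delta)}\Big),
\]
where $|y-y_*|\le3r$, and $q$ is $3r$-Lipschitz on $\{\|\Delta\|\le r\}$. Thus $|\bar z-\bar z'|\le9r^2|\Delta-\Delta'|$. It follows that $\Delta=\Delta'$ and $\bar z=\bar z'$.

\emph{Step 3: the density.} We claim that $\nu$ has a Lebesgue density $g$ with
\begin{equation}\label{eq:dens}
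 g\big(\Psi(z_0,z_1)\big)\le\mathcal J^{-1}\sqrt{g_0(z_0)g_1(z_1)}\qquad\pi\text{-a.e.}
\end{equation}
Here $\mathcal J=1$ if $|\Delta_x|\le|\Delta_y|$, and $\mathcal J^2=(1+q)^2-16\Delta_y^2(\bar y-y_*)^2$ otherwise.

We use a one-dimensional fact. Let $(\xi_0,\xi_1)$ be the monotone coupling of two probability densities $f_0,f_1$ on an interval. Let $F$ be a $C^1$ function of two variables with positive partial derivatives. Then $F(\xi_0,\xi_1)$ has a density $f$, and almost surely
\begin{equation}\label{eq:1d}
 \frac1{f(F)}=\frac{\partial_0F}{f_0(\xi_0)}+\frac{\partial_1F}{f_1(\xi_1)}\ge\Big(\frac{4\,\partial_0F\,\partial_1F}{f_0(\xi_0)f_1(\xi_1)}\Big)^{1/2}.
\end{equation}
This follows by differentiating the quantile functions almost everywhere.

Cover the open set $\{|\Delta_x|>|\Delta_y|\}$ by countably many products of two rectangles contained in it. Within one such product, exchanging targets changes the cost by $2(x_0-x_0')(x_1-x_1')$. So, on any Borel piece of $\Gamma$ inside it, the pair $(x_0,x_1)$ is monotonically coupled. Its marginals are absolutely continuous, hence $x_0$, $x_1$ and $\bar x$ determine each other almost surely. Conditionally on them, $(y_0,y_1)$ is monotonically coupled, by \eqref{eq:second}. Apply \eqref{eq:1d} to the first component of $\Psi$, and then conditionally to the second. The partial derivatives of the second component are
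\[
 \tfrac12(1+q)\pm2\Delta_y(\bar y-y_*)>0.
\]
This proves \eqref{eq:dens} for the densities associated with the restriction of $\pi$ to the piece.

On $\{|\Delta_x|<|\Delta_y|\}$ we have $\Psi=\bar z$, and the same argument applies with $x$ and $y$ exchanged. On $\{\Delta_x=\pm\Delta_y\}$ we use the coordinates $(x\mp y,x)$. The first is preserved by the transport, and conditionally on it the second is monotonically coupled.

We have thus split $\Gamma$ into countably many disjoint pieces, on each of which \eqref{eq:dens} holds. The marginal densities of a piece are at most $g_0$ and $g_1$. The images of different pieces are disjoint by Step 2. This proves \eqref{eq:dens}.

\emph{Step 4: the entropy.} Integrating the logarithm of \eqref{eq:dens} gives
\[
 \h(\nu)-\frac{\h(\mu_0)+\h(\mu_1)}2\ge\int\Big[\log\mathcal J+\frac{U(z_0)+U(z_1)}2-U(\Psi)\Big]\de\pi.
\]
With an absolute constant $C$, we have $\log\mathcal J\ge q-Cr^2\|\Delta\|^2$. Since $V''\ge-4$,
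\[
 \frac{U(z_0)+U(z_1)}2-U(\Psi)\ge-\tfrac12\Delta_x^2+\Delta_y^2-16rq.
\]
As $q+\Delta_y^2=\|\Delta\|^2$, the integrand is at least $(\frac12-16r-Cr^2)\|\Delta\|^2$. This is nonnegative for small $r$, which proves the first claim.

For $V=0$, repeat the argument with $q\equiv0$. No restriction on the supports is then needed, and the integrand is nonnegative because $U$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
After lowering $K'$ and rescaling the distance, we may assume $K'=-1$ and $K=-\eps$ with $\eps\in(0,1]$. Put
\[
 r=\frac{r_0}{10\cdot2^{k_0}\,k_0!},\qquad\kappa=\frac{\eps r}{16\sqrt{k_0}},\qquad V(x)=4\kappa^2\cos(x/\kappa),\qquad\X=\X_V.
\]
Then $V''\ge-4$ and $|V'|\le4\kappa$.

The space $\X$ does not satisfy $\cd(-1,\infty)$. Otherwise, apply this condition to measures of the form $\alpha_i\otimes\beta$, where $\beta$ is the normalization of $e^{-4y^2}\de y$, and project onto the first coordinate. We have $W_2(\alpha_0\otimes\beta,\alpha_1\otimes\beta)=W_2(\alpha_0,\alpha_1)$. Moreover, $\alpha\otimes\beta$ has the largest entropy among the measures with first marginal $\alpha$. So $([0,1],|\cdot|,e^{-V}\de x)$ would satisfy $\cd(-1,\infty)$. This would force $V''\ge-1$, whereas $V''(0)=-4$.

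Now let $k\le k_0$ and $t\in(0,1)$. Let $A,B\subset\Sym^k\X$ be Borel sets of positive measure, with uniform measures $\mu_0,\mu_1$. Here $\Theta$ is the supremum of $\di_k$ on $A\times B$. Since $\Sym^k\X$ is geodesic, \eqref{eq:glue} shows that every $t$-intermediate point of $\mu_0,\mu_1$ is concentrated on $M_t(A,B)$. By (H1), it suffices to find one with
\begin{equation}\label{eq:want}
 \h(\mu_t)\ge(1-t)\h(\mu_0)+t\,\h(\mu_1)-\tfrac\eps2\,t(1-t)\Theta^2.
\end{equation}

\emph{Case $\Theta>r$.} By Lemma \ref{lem:local} and Corollary \ref{cor:axioms}, $\Sym^k\X_0$ satisfies $\cd(0,\infty)$. Let $\mu_t$ be given by this condition. The spaces $\Sym^k\X_0$ and $\Sym^k\X$ have the same distance. Their entropies differ by the integral of $\sum_iV(x_i)$, which is a $4\kappa\sqrt k$-Lipschitz function. So, in $\Sym^k\X$, concavity of the entropy fails by at most
\[
 8\kappa\sqrt k\;t(1-t)\Theta\le\tfrac\eps2\,t(1-t)\Theta^2.
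\]
This is \eqref{eq:want}.

\emph{Case $\Theta\le r$.} Now $\diam(A\cup B)\le2r$. Let $S\subset\X^k$ be the preimage of $A\cup B$. Join two points of $S$ if their distance is at most $2r$, and consider the connected components of the resulting graph. Every point of $S$ is joined to a point of every orbit in $S$. So there are finitely many components $C_1,\dots,C_n$, and $S_k$ permutes them transitively. Since $S$ is covered by $k!$ balls of radius $2r$, each component has diameter at most $6r\,k!<2^{-k_0}r_0$.

Write the symmetric lifts as $\tilde\mu_i=\frac1n\sum_l\mu_i^l$, where $\mu_i^l$ is a probability measure on $C_l$. By Lemma \ref{lem:local} and Proposition \ref{prop:prod}, $\X^k$ has property $\mathsf P_{2^{-k_0}r_0}(0,\infty)$. Hence there are $t$-intermediate points $\nu^l$ of $\mu_0^l,\mu_1^l$ with
\[
 \h(\nu^l)\ge(1-t)\h(\mu_0^l)+t\,\h(\mu_1^l).
\]
By Lemma \ref{lem:quot}, every optimal plan between the lifts moves points by at most $r$, so it preserves the components. Therefore $W_2^2(\tilde\mu_0,\tilde\mu_1)=\frac1n\sum_lW_2^2(\mu_0^l,\mu_1^l)$, and $\nu=\frac1n\sum_l\nu^l$ is a $t$-intermediate point of the lifts. It also follows that every optimal plan between $\mu_0^l$ and $\mu_1^l$ moves points by at most $r$.

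By \eqref{eq:glue}, $\nu^l$ is concentrated within distance $tr<r$ of $C_l$. The measures $\nu^l$ are thus mutually singular, and
\[
 \h(\nu)=\log n+\frac1n\sum_l\h(\nu^l)\ge(1-t)\h(\tilde\mu_0)+t\,\h(\tilde\mu_1).
\]
By Lemma \ref{lem:quot}, the projection of $\nu$ satisfies \eqref{eq:want}.
\end{proof}

\section{Final comments}\label{sec:final}

\subsection{The inequality on a single space}
Theorem \ref{thm:enb} gives a Brunn--Minkowski characterization of $\cd(K,N)$ free of optimal transport, but it uses all the symmetric powers. We do not decide here whether $\bm(K,N)$ on $\X$ alone suffices for essentially non-branching spaces, which is the question as posed in \cite{MPR1,MPR2}. By Theorem \ref{thm:enb}, it is equivalent to asking whether the Brunn--Minkowski inequality passes from such spaces to their symmetric powers. The examples of Theorem \ref{thm:finite} show that this can fail for $N=\infty$. They branch, however, and the proof uses that $\Theta$ is a supremum when $K<0$.

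\subsection{Globalization}
A second aim of \cite{MPR2} was a new proof of the globalization theorem, through the sharp Brunn--Minkowski inequality of Cavalletti--Mondino \cite{CMo2}. Our argument does not provide one. Indeed $\tau^{(t)}_{K,kN}(\sqrt k\,\theta)\to\sigma^{(t)}_{K,N}(\theta)$ as $k\to\infty$, so large powers see only the reduced coefficients. This is why Theorem \ref{thm:main} is stated for $\cd^e(K,N)$, and why Theorem \ref{thm:enb} relies on \cite{CMi,Li}. The other results of this paper do not use the globalization theorem.

\end{document}
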